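# Non-relativistic Limit of the Interacting Dirac Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the many-electron Schrödinger equation from quantum electrodynamics without transverse photons. The starting point is the quantized Dirac field with its full Coulomb self-interaction, including pair creation, in the presence of point nuclei. No mean-field approximation and no projection onto positive energies is made. The field is regularized on a periodic lattice, and both the lattice and the box are removed as the speed of light $c$ tends to infinity. After subtraction of the vacuum energy and the physical rest energies, the low-lying energy levels, the dynamics and the Green's functions in the sector of charge $N$ converge to those of the $N$-body Coulomb hamiltonian on $\mathbb R^3$.

The proof uses a unitary which decouples the interacting Dirac sea to any order in $1/c$. The long range of the Coulomb force is controlled by the fact that this dressing creates dipoles but no charges.

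## 1. Introduction

When transverse photons are neglected, relativistic electrons and positrons are described by a quantized Dirac field $\Psi$ which interacts with its own charge density. Its states evolve according to $i\partial_t\Phi=H\Phi$, where

$$
H=\sum_{x\in\Lambda}\Psi^*(x)(D\Psi)(x)+\frac1{2c}\,\mathcal D(\rho-\nu,\rho-\nu),
\qquad
\mathcal D(f,g)=\sum_{x,y\in\Lambda}w(x-y)f(x)g(y).
\tag{1.1}
$$

We regularize on the lattice $\Lambda=(\mathbb Z/L\mathbb Z)^3$. The four components of $\Psi$ satisfy the canonical anticommutation relations, and the charge density is $\rho(x)=\Psi^*(x)\Psi(x)-2$. The lattice Dirac operator $D$ has the symbol

$$
D(p)=\alpha\cdot s(p)+\beta M(p),\qquad s_j(p)=\sin p_j,\qquad M(p)=m+\Bigl(\sum_{j=1}^3(1-\cos p_j)\Bigr)^2 .
$$

Here $\alpha,\beta$ are the Dirac matrices in the standard representation, and the last term is a Wilson term which removes the fermion doublers [Wi77]. The Coulomb kernel $w$ is the solution of $-\Delta w=4\pi(\delta_0-L^{-3})$ with mean zero. The nuclei enter through $\nu=\sum_kZ_k\delta_{x_k}$. The coupling $1/c$ is the fine structure constant.

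The total charge $Q=\sum_x\rho(x)$ commutes with $H$. Let $E_{N,1}\le E_{N,2}\le\dots$ be the eigenvalues of $H$ in the sector $Q=N$, counted with multiplicity. The vacuum energy and the physical rest energy of the electron are

$$
E_{\rm vac}:=E_{0,1},\qquad \mu:=(E_{1,1}-E_{0,1})\big|_{\nu=0}.
$$

We want to compare $H-E_{\rm vac}-N\mu$ with the Schrödinger operator

$$
H_N=\sum_{j=1}^N\Bigl(-\tfrac12\Delta_{\xi_j}-\sum_k\frac{Z_k}{|\xi_j-R_k|}\Bigr)+\sum_{i<j}\frac1{|\xi_i-\xi_j|}
\quad\text{on }\bigwedge\nolimits^NL^2(\mathbb R^3,\mathbb C^2).
$$

We prove that

$$
\frac{c^2}{m}\bigl(E_{N,k}-E_{\rm vac}-N\mu\bigr)\longrightarrow\lambda_k(H_N)
\qquad(c\to\infty),
\tag{1.2}
$$

where $\lambda_k$ is the $k$th min-max value (Theorem 5.2). We also prove that $N$ electrons added to the interacting vacuum evolve according to $e^{-itH_N}$ (Theorem 5.1).

For one particle in smooth external fields, effective dynamics were derived to all orders in $1/c$ by Fürst and Lein [FL13]. For several electrons, the naive sum of Dirac operators couples bound states to the negative continuum [BR51], and the accepted remedy is to fill the Dirac sea. With the sea included, the non-relativistic limit was known in the Hartree–Fock approximation, where it yields Hartree–Fock theory [HLS09]. To our knowledge, (1.2) is the first derivation of the correlated $N$-body operator from a hamiltonian with an interacting Dirac sea. We postpone the comparison with the literature to Section 6.

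### 1.1. Assumptions

**Assumption 1.1.** Fix $N\in\mathbb N_0$, finitely many nuclei with charges $Z_k\ge0$ and positions $R_k\in\mathbb R^3$, and a number $\gamma>1$. As $c\to\infty$, the parameters $m$ and $L$ satisfy

$$
c^{-\delta}\le m\le1,\qquad \eta L\to\infty,\qquad L\le c^{\gamma},\qquad\text{where }\eta:=m/c .
$$

Here $\delta>0$ is a sufficiently small constant, depending on the fixed data. The site $x_k$ is a lattice point nearest to $R_k/\eta$.

### 1.2. Structure of the paper

Section 2 explains the scalings, and Section 3 the mechanism behind the limit. In Section 4 we decouple the Dirac sea. Section 5 contains the main results and their proofs, and Section 6 discusses related work. The Appendix treats the continuum limit of the lattice Schrödinger operator.

## 2. Choice of small parameter and scalings

### 2.1. Units and cutoffs

In (1.1), Planck's constant, the speed of light and the lattice spacing equal $1$. The Compton wavelength is $1/m$, the Bohr radius is $1/\eta$, and one Hartree is $m/c^2$. Thus $c$ is the speed of light in atomic units.

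The momentum cutoff is $\pi/m$ times the electron mass. It may stay fixed, or diverge like a small power of $c$. The box has a side of $\eta L\to\infty$ Bohr radii, and it may grow like any power of $c$.

We write $a\prec b$, or $a=\mathcal O_\prec(b)$, if
$$|a|\le C\,(m^{-1}\log c)^{C}\,b$$
with $C$ independent of $c$, $m$ and $L$. Only finitely many such bounds are needed. We choose $\delta$ so small that all the prefactors are $o(c^{1/30})$. The symbol $\lesssim$ means an inequality up to a constant independent of $c$, $m$ and $L$.

### 2.2. Electrons and positrons

Put $\omega=(|s|^2+M^2)^{1/2}$. The Foldy–Wouthuysen matrix [FW50]
$$\mathcal U=\frac{\omega+M+\beta\,\alpha\cdot s}{\sqrt{2\omega(\omega+M)}}$$
satisfies $\mathcal UD\,\mathcal U^*=\omega\beta$. Let $\psi=\mathcal U\Psi$. The electron and positron annihilators are $a_\sigma=\psi_\sigma$ and $b_\sigma=\psi^*_{\sigma+2}$, $\sigma=1,2$, with vacuum $|0\rangle$. Up to a constant, the first term of (1.1) is

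$$
H_0=m\mathcal N+T .
$$

Here $\mathcal N$ counts electrons and positrons, and $T$ is the second quantization of $\omega-m$. From the formula for $\omega^2$ one reads off the following bounds between Fourier multipliers:

$$
-\Delta\lesssim\omega-m\prec-\Delta,\qquad \Bigl|\omega-m+\frac{\Delta}{2m}\Bigr|\prec\Delta^2 .
\tag{2.1}
$$

We also use the on-site charge $\rho_0(x)=a^*(x)a(x)-b^*(x)b(x)$. It is diagonal in the occupation number basis and sums to $Q$. We abbreviate $\rho(f)=\sum_xf(x)\rho(x)$, and likewise for $\rho_0$.

Let $\mathcal G$ be the group generated by the inversion $\Psi(x)\mapsto\beta\Psi(-x)$ and by the rotations through $\pi$ about the coordinate axes. It commutes with $\mathcal U$, and with $H$ if $\nu=0$. On one-electron wave functions, the inversion acts as $f(x)\mapsto f(-x)$, and the rotation about the $j$th axis acts on the spin by the $j$th Pauli matrix.

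### 2.3. Lattice estimates

Let $|x|$ be the distance from $x$ to $0$ in $\Lambda$, and let $\nabla$ be the forward difference. We use two classical facts. The first concerns the Coulomb kernel:

$$
|\nabla^jw(x)|\lesssim(1+|x|)^{-1-j}\quad(j=0,1,2),\qquad w=w_\infty+\mathcal O(1/L).
\tag{2.2}
$$

The last relation holds on the centred fundamental cube, and $w_\infty>0$ is the Coulomb kernel of $\mathbb Z^3$, with $w_\infty(x)=|x|^{-1}+\mathcal O(|x|^{-3})$. These bounds follow by writing $w$ as a time integral of the heat kernel, using the estimates on $\mathbb Z^3$ [LL10] for times below $L^2$ and the spectral gap for later times.

The second is Hardy's inequality. For every $y\in\Lambda$,

$$
(1+|x-y|)^{-2}\lesssim-\Delta_x+L^{-2}.
\tag{2.3}
$$

## 3. The $1/c\to0$ limit as an adiabatic limit

As in space-adiabatic perturbation theory [PST03, FL13], there are slow degrees of freedom, a small parameter and a gap. The slow degrees of freedom are $N$ electrons with momenta of order $\eta$. The small parameter is $1/c$. The gap is the energy $2m$ needed to create a pair.

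Two features prevent a direct use of this theory.

(i) *The perturbation is extensive.* Perturbation theory predicts of the order of $L^3/c^2\to\infty$ virtual pairs in the vacuum. Their energy has to cancel in (1.2) with an accuracy better than $m/c^2$.

(ii) *The perturbation has long range.* The $\ell^1$ norm of $w/c$ is of order $L^2/c\to\infty$. So the interaction is not small even per unit volume.

We deal with (i) by a unitary $U$ which removes all terms that create particles out of the vacuum. We deal with (ii) by showing that $U^*\rho U-\rho_0$ is the divergence of a polarization field. The interaction then splits into three parts. The charge–charge part is positive. The dipole–dipole part is summable up to a logarithm. The charge–dipole part is linear in the electric field, and it is controlled by the field energy.

## 4. Decoupling of the Dirac sea

### 4.1. A calculus for neutral Wick polynomials

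A *monomial* is a product $u=u^+u^-$, where $u^+$ is a product of creators $a^*_\sigma(x),b^*_\sigma(x)$ and $u^-$ is a product of annihilators. The charge it creates is the function $q_u$ defined by $[\rho_0(x),u]=q_u(x)u$.

We call $u$ *neutral* if $\sum_xq_u(x)=0$. Its degree is then even, and there is a vector field $j_u$ with
$$\sum_xq_u(x)f(x)=\sum_xj_u(x)\cdot\nabla f(x)\quad\text{for all }f .$$
We choose $j_u$ with minimal $\ell^1$ norm and denote this norm by $|u|$. Thus $|u|$ is the total distance over which $u$ moves charge.

**Definition 4.1.** The class $\mathcal A$ consists of all linear combinations $A=\sum_uA_uu$ of neutral monomials, depending on $c,m,L$, whose degree is bounded and which satisfy
$$\sum_u|A_u|(1+|u|)^r\prec1\quad\text{for every }r\ge0.$$
Let $\tau_z$ denote translation by $z$. For $A\in\mathcal A$ and $\pi\in\mathcal A^3$ we define the *extensive operator* and the *dipole form*
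$$
[\![A]\!]=\sum_{z\in\Lambda}\tau_zA,\qquad \mathcal P_\pi(f)=\sum_{z\in\Lambda}\nabla f(z)\cdot\tau_z\pi .
$$

The sites of a monomial need not be close to each other. Only the transport of charge is penalized. Constant terms in $\pi$ do not contribute to $\mathcal P_\pi$, and we always omit them.

Suppose $u$ has $k$ annihilators and at least $k+2$ creators. We then set

$$
\mathcal Iu=\tilde u^+u^-,\qquad \tilde u^+=\int_0^\infty e^{kmt}\,e^{-tH_0}u^+e^{tH_0}\,dt .
$$

Integrating the $t$-derivative of the integrand gives

$$
[H_0,\tilde u^+]=u^++km\,\tilde u^+ .
\tag{4.1}
$$

**Lemma 4.2.** *Let $A,B\in\mathcal A$.*

(i) *We have $\|A\|\prec1$. The operators $A^*$, $AB$ and $\bigl[[\![A]\!],B\bigr]$ belong to $\mathcal A$, and so does $\sum_zg(z)\tau_zA$ if $\|g\|_1\prec1$. Commutators of extensive operators are extensive, and $H_0$ is extensive.*

(ii) *Each of $\rho(f)-\rho_0(f)$, $\bigl[\rho_0(f),[\![A]\!]\bigr]$ and $\bigl[\mathcal P_\pi(f),[\![A]\!]\bigr]$ is a dipole form in $f$.*

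(iii) *If every monomial of $A$ raises $\mathcal N$, then $\mathcal IA\in\mathcal A$.*

*Proof.* The $\ell^1$ norm of a convolution kernel on $\Lambda$, with weight $(1+|x|)^r$, is bounded by finitely many derivatives of its symbol. Since $\omega\ge m$, these weighted norms are $\prec1$ for $\omega$ and $\mathcal U$. For $e^{-t\omega}$ they are $\prec(1+t)^{C}e^{-mt}$.

(i) Monomials have norm at most $1$. By Wick's theorem, a product $uv$ is a sum of boundedly many monomials, with coefficients $\pm1$. Each has charge $q_u+q_v$, so it moves charge over a distance at most $|u|+|v|$. The commutator $[\tau_zu,v]$ vanishes unless the two monomials share a site, which happens for boundedly many $z$. All the claims follow.

(ii) We have
$$
\rho(f)-\rho_0(f)=\sum_{x,y,z}\psi^*(x)\,\mathcal U(x-y)\bigl(f(y)-f(x)\bigr)\,\mathcal U^*(y-z)\,\psi(z).
$$
Write $f(y)-f(x)$ as the sum of $\nabla f$ along a shortest path, chosen covariantly under translations. This gives the first claim. The second expression equals $\mathcal P_{\pi'}(f)$ with
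$$\pi'=\sum_uA_u\sum_yj_u(y)\,\tau_{-y}u .$$
The sum over $y$ costs a factor $|u|$, so $\pi'\in\mathcal A^3$. The third expression equals $\mathcal P_{\pi''}(f)$ with $\pi''=\bigl[\pi,[\![A]\!]\bigr]$.

(iii) Conjugation with $e^{-tH_0}$ convolves each creator with the kernel of $e^{-t\omega}$. Moving one factor of $u$ by $y$ changes $|u|$ by at most $|y|$. Hence the weighted norms of the integrand are $\prec(1+t)^Ce^{-2mt}(1+|u|)^r$, which is integrable. ∎

### 4.2. The dressing unitary

The electric field of the on-site charges and the nuclei is
$$F(z)=\sum_y\nabla w(z-y)\,(\rho_0-\nu)(y).$$
For $\pi=\sum_u\pi_uu\in\mathcal A^3$ we define the ordered product

$$
Y_\pi=\sum_z\sum_u\tau_z(u^+)\;\pi_u\cdot F(z)\;\tau_z(u^-).
$$

**Proposition 4.3.** *There are a unitary $U$ commuting with $Q$, a real number $e$, and selfadjoint elements $A\in\mathcal A$ and $\pi\in\mathcal A^3$, all independent of $\nu$ and $N$, such that*

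$$
\|U^*HU-e-K\|\lesssim c^{-4},\qquad K=H_0+c^{-1}W,\qquad W=V+[\![A]\!]+Y_\pi .
\tag{4.2}
$$

*Here $V=\frac12\mathcal D(\rho_0-\nu,\rho_0-\nu)$, and every monomial of $A$ contains both a creator and an annihilator. If $\nu=0$, then $K$ commutes with $\mathcal G$. Moreover,*

$$
\|U^*a(f)U-a(f)\|\prec c^{-1}\|f\|_2 .
\tag{4.3}
$$

The proof works with any other power of $1/c$ in place of $c^{-4}$.

*Proof.* First let $\nu=0$. Write $H(\varepsilon)$ for $H$ with $1/c$ replaced by $\varepsilon$. We look for $U=e^{S(1/c)}$, where
$$S(\varepsilon)=\sum_{k=1}^n\varepsilon^kS_k,\qquad n\ge6\gamma+4,$$
and the $S_k=-S_k^*$ are extensive.

*Structure of the expansion.* By Lemma 4.2 (ii), the Taylor series in $\varepsilon$ of the conjugated charge is

$$
e^{-S}\rho(f)e^{S}=\rho_0(f)+\sum_{k\ge0}\varepsilon^k\,\mathcal P_{\pi_k}(f).
\tag{4.4}
$$

Each $\pi_k$ depends only on $S_1,\dots,S_k$ and may be taken selfadjoint. Conjugation respects products, so we can insert (4.4) into $\mathcal D(\rho,\rho)$. Besides $\mathcal D(\rho_0,\rho_0)$, two kinds of terms appear.

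The dipole–dipole terms have the form $\sum_{z,z'}(\tau_z\pi_k)\,g(z-z')\,(\tau_{z'}\pi_l)$, where $g$ is a matrix of second differences of $w$. By (2.2), $\|g\|_1\lesssim\log L\prec1$. These terms are therefore extensive.

The charge–dipole terms are the anticommutators $\sum_z\{F(z),\tau_z\pi_k\}$, with a scalar product understood. Commuting $F(z)$ past a creator or annihilator changes it by a value of $\pm\nabla w$. Hence
$$\{F(z),\tau_zu\}=2\,\tau_z(u^+)F(z)\tau_z(u^-)+\theta_u\,\tau_zu,$$
with $\theta_u$ bounded and independent of $z$. So these terms equal $2Y_{\pi_k}$ plus an extensive operator.

Consequently, for $1\le k\le n$ the coefficient of $\varepsilon^k$ in $e^{-S}H(\varepsilon)e^{S}$ is

$$
[H_0,S_k]+\delta_{k1}V+[\![B_k]\!]+Y_{\pi_{k-1}},
\tag{4.5}
$$

where $B_k=B_k^*\in\mathcal A$ depends only on $S_1,\dots,S_{k-1}$.

*Choice of $S_k$.* Decompose $B_k=e_k+B_k^++(B_k^+)^*+A_k$. Here $e_k$ is a constant, $B_k^+$ collects the monomials consisting of creators only, and $A_k$ collects those with both creators and annihilators. Set
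$$S_k=[\![(\mathcal IB_k^+)^*-\mathcal IB_k^+]\!].$$
This is extensive by Lemma 4.2 (iii). By (4.1), $[H_0,S_k]=-[\![B_k^++(B_k^+)^*]\!]$. We put
$$A=\sum_{k=1}^nc^{1-k}A_k,\qquad \pi=\sum_{k=0}^{n-1}c^{-k}\pi_k,$$
and collect all constants in $e$. Then $e+K$ is the Taylor polynomial of order $n$, evaluated at $\varepsilon=1/c$.

For $\nu=0$, the Wick expansions of $V$ and $Y_{\pi_{k-1}}$ contain no pure creation terms. So $[\![B_k^+]\!]$ is the pure creation part of the operator (4.5) without its first term. By induction, this part commutes with $\mathcal G$. Hence so do $S_k$ and $K$.

*Remainder.* For any operator $O$, the commutator series for $e^{-S}Oe^S$, truncated before the $j$th term, has an error of norm at most $\|\mathrm{ad}_S^{\,j}O\|/j!$. This holds because $e^{tS}$ is unitary. Together with Lemma 4.2, it shows that the error in $U^*H_0U$ is $\prec c^{-n-1}L^3$. Likewise, truncating (4.4) at order $n-1$ gives an error $\prec c^{-n}\|\nabla f\|_1$.

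The Coulomb term is a sum of $L^6$ products with bounded coefficients. The total error, including the discarded products of order higher than $n$, is therefore $\prec c^{-n-1}L^6\le c^{-5}$.

*Nuclei.* They add $-c^{-1}\rho(w*\nu)+\frac1{2c}\mathcal D(\nu,\nu)$ to $H$. By (4.4), this produces exactly the $\nu$-dependent parts of $V$ and $Y_\pi$, up to an error $\prec c^{-n-1}L$. This proves (4.2).

*Proof of (4.3).* The left side is at most $\|[S,a(f)]\|$. The commutator $[S,a_\sigma(0)]$ is a combination of odd monomials $v$ whose coefficients have $\ell^1$ norm $\prec1/c$. For $O=\sum_zg(z)\tau_zv$ we have
$$\|O\|^2\le\|O^*O+OO^*\|\lesssim\|g\|_2^2,$$
because odd monomials without a common site anticommute. Summing over $v$ gives (4.3). ∎

### 4.3. Relative bounds

From now on $Y=Y_\pi$. Let $Y^R$ be the same operator with $\nabla w(x)$ replaced by $1_{\{|x|\le R\}}\nabla w(x)$ in the definition of $F$.

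**Lemma 4.4.** *On the whole Fock space, $W\ge-\mathcal O_\prec(1)\,\mathcal N$. For each fixed $n$,*
$$
\|W1_{\{\mathcal N\le n\}}\|\prec1,\qquad \|(Y-Y^R)1_{\{\mathcal N\le n\}}\|\prec R^{-1/2}.
$$

*Proof.* If $v$ is a non-empty product of annihilators, then

$$
\sum_z\|\tau_z(v)\Phi\|^2\le\langle\Phi,\mathcal N\Phi\rangle .
\tag{4.6}
$$

Each monomial of $A$ has creators and annihilators. Cauchy–Schwarz therefore gives
$$|\langle\Phi',[\![A]\!]\Phi\rangle|\prec\|\mathcal N^{1/2}\Phi'\|\,\|\mathcal N^{1/2}\Phi\|.$$

Next consider a monomial $u$ of $\pi$. Passing to the adjoint if necessary, we may assume $u^+\ne1$. Commuting $F(z)$ to the right gives
$$\|F(z)\tau_z(u^-)\Phi\|\le\|F(z)\Phi\|+C\|\tau_z(u^-)\Phi\|,$$
where the last term is absent if $u^-=1$. The equation for $w$ gives the field energy identity $\sum_z|F(z)|^2=8\pi V$. Using (4.6) for $(u^+)^*$ and $u^-$, we obtain
$$
|\langle\Phi,Y\Phi\rangle|\prec\langle\Phi,\mathcal N\Phi\rangle^{1/2}\,\langle\Phi,(V+\mathcal N)\Phi\rangle^{1/2}.
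$$
Since $V\ge0$, the lower bound on $W$ follows.

For the norm bounds, let $F_g$ be the field with a kernel $g$ in place of $\nabla w$. It is dominated by the diagonal operator
$$\bar F(z)=\sum_y|g(z-y)|\,(a^*a+b^*b+\nu)(y),$$
which decreases when particles are removed. Hence $\|F_g(z)\tau_z(u^-)\Phi\|\le\|\bar F(z)\Phi\|$. Also $\sum_z\bar F(z)^2\lesssim\|g\|_2^2$ on states with bounded $\mathcal N$.

All our operators change $\mathcal N$ by a bounded amount. So (4.6) shows that the ordered product formed with $F_g$ has norm $\prec\|g\|_2$ on $\{\mathcal N\le n\}$. By (2.2), $\|\nabla w\|_2\lesssim1$ and $\|1_{\{|x|>R\}}\nabla w\|_2\lesssim R^{-1/2}$. Finally, $V$ is bounded on $\{\mathcal N\le n\}$. ∎

## 5. Non-relativistic limit

In the sector $Q=N$, let $P$ be the projection onto $\mathcal N=N$. Its range is $\bigwedge^N\ell^2(\Lambda,\mathbb C^2)$. On the range of $P^\perp=1-P$ we have $\mathcal N\ge N+2$.

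Identify $\Lambda$ with the centred fundamental cube. Let $J:\ell^2(\Lambda,\mathbb C^2)\to L^2(\mathbb R^3,\mathbb C^2)$ be the isometry for which $Jf$ equals $\eta^{-3/2}f(x)$ on the cube of side $\eta$ centred at $\eta x$. We use the same letter for its tensor powers.

**Theorem 5.1 (Dynamics).** *Let Assumption 1.1 hold, and let $U$ be the unitary of Proposition 4.3. For every $\varphi\in\bigwedge^NL^2(\mathbb R^3,\mathbb C^2)$ and $t_0<\infty$,*

$$
\sup_{|t|\le t_0}\Bigl\|e^{-it\frac{c^2}{m}(H-E_{\rm vac}-N\mu)}\,UJ^*\varphi-UJ^*e^{-itH_N}\varphi\Bigr\|\longrightarrow0 .
\tag{5.1}
$$

*For large $c$, the ground state $\Omega$ of $H$ in the sector $Q=0$ is unique up to a phase. For $f_1,\dots,f_N\in L^2(\mathbb R^3,\mathbb C^2)$, put $\Phi_f=a^*(J^*f_1)\cdots a^*(J^*f_N)\Omega$. Then, locally uniformly in $t$,*

$$
\bigl\langle\Phi_g,e^{-it\frac{c^2}{m}(H-E_{\rm vac}-N\mu)}\Phi_f\bigr\rangle\longrightarrow\bigl\langle g_1\wedge\dots\wedge g_N,\;e^{-itH_N}f_1\wedge\dots\wedge f_N\bigr\rangle .
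\tag{5.2}
$$

The wedge products are normalized as Slater determinants. Note that (5.2) involves only the bare field and the true vacuum, and makes no reference to $U$.

**Theorem 5.2 (Spectrum).** *Under Assumption 1.1, the limit (1.2) holds for every $k\in\mathbb N$.*

### 5.1. The effective hamiltonian

On the range of $P$, let $\Delta$ be the lattice Laplacian in all $N$ variables, and define

$$
V_N=\sum_{i<j}w(y_i-y_j)-\sum_j(w*\nu)(y_j),\qquad
h_N=-\frac{\Delta}{2\eta^2}+\frac{V_N}{\eta},\qquad \mathsf t=-\Delta+c^{-2},
$$

where $y_1,\dots,y_N$ are the electron positions. We compare $h_N$ with
$$\mathsf H_N=\frac{c^2}{m}\bigl(U^*HU-E_{\rm vac}-N\mu\bigr)\big|_{Q=N}.$$

**Proposition 5.3.** *There is $\zeta\prec1$ such that, for large $c$, both $\mathsf H_N+\zeta$ and $h_N+\zeta$ are positive and*

$$
\bigl\|(\mathsf H_N+\zeta)^{-1}-(h_N+\zeta)^{-1}P\bigr\|\prec c^{-1/5}.
\tag{5.3}
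$$

We prepare the proof with two lemmas. Since $L\ge c$ for large $c$, the right side of (2.3), in any one variable, is bounded by $\mathsf t$.

For $B\in\mathcal A$, the monomials $a^*a$ in $[\![B]\!]$ form the second quantization $d\Gamma(\sigma_B)$ of a $2\times2$ symbol $\sigma_B(p)$. Because $|a^*(x)a(y)|\ge|x-y|$ in the sense of Section 4.1, all moments of its kernel are $\prec1$.

**Lemma 5.4.** *Let $B\in\mathcal A$ have no constant term, and let $\Phi=P\Phi$. Then*
$$
|\langle\Phi,B\Phi\rangle|+\bigl|\langle\Phi,([\![B]\!]-d\Gamma(\sigma_B))\Phi\rangle\bigr|+|\langle\Phi,Y\Phi\rangle|\prec\langle\Phi,\mathsf t\Phi\rangle .
$$

*Proof.* Only monomials with $k$ electron creators and $k$ electron annihilators contribute, where $k\ge1$. By Cauchy–Schwarz, it suffices to bound the expressions that involve a product $v$ of $k$ annihilators on both sides. Let $y$ be the site of one of them.

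For $B$ itself, $\|v\Phi\|^2$ is at most the probability of finding an electron at $y$. This is $\lesssim\langle\Phi,\mathsf t\Phi\rangle$ by (2.3).

For $[\![B]\!]$, the terms with $k=1$ form $d\Gamma(\sigma_B)$. If $k\ge2$, then $\sum_z\|\tau_z(v)\Phi\|^2$ is bounded by a constant times the probability that $y_1-y_2$ has a prescribed value. Apply (2.3) in $y_1$, with the other variables fixed.

For $Y$, we need to bound $\sum_z\langle\tau_z(v)\Phi,|F(z)|\,\tau_z(v)\Phi\rangle$. One annihilated electron sits at $y+z$, and $F(z)$ is generated by the remaining electrons and the nuclei. By (2.2), the sum is bounded by a constant times the expectation of
$$\sum_{i\ne j}(1+|y_i-y-y_j|)^{-2}+\sum_{i,l}(1+|y_i-y-x_l|)^{-2}.$$
Inequality (2.3) applies again, uniformly in $y$. Summing over the monomials proves the lemma. ∎

Apply the lemma to $A$. For $N=1$ and $\nu=0$ we have $PYP=0$, so $PWP=\frac12w(0)+\sigma_A(p)$. This operator commutes with $\mathcal G$. Thus $\sigma_A$ is even, and $\sigma_A(0)$ commutes with all Pauli matrices, so it is a scalar. Evenness and the bound on second moments give $\|\sigma_A(p)-\sigma_A(0)\|\prec|p|^2$.

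Put $\mu_1=\frac12w(0)+\sigma_A(0)$. For all $N$ and $\nu$, we obtain in the sense of quadratic forms

$$
PWP=\tfrac12\mathcal D(\nu,\nu)+N\mu_1+V_N+\mathcal O_\prec(1)\,\mathsf t .
\tag{5.4}
$$

The next term in the expansion is $c^{-2}G$, where
$$G=PWP^\perp(H_0-Nm)^{-1}P^\perp WP.$$
It describes the polarization of the sea by the electrons and nuclei, and it is of the same order as the energies we want to compute. We show that it only shifts $E_{\rm vac}$ and $\mu$.

**Lemma 5.5.** *There are real numbers $g_\nu,\mu_2=\mathcal O_\prec(c)$, with $g_\nu$ independent of $N$ and $\mu_2$ independent of $N$ and $\nu$, such that in the sense of forms*
$$
c^{-2}(G-g_\nu-N\mu_2)=\mathcal O_\prec(c^{-1/5})\,\mathsf t .
$$

*Proof.* Let $R=c^{2/5}$, and let $\Gamma$ be the part of $[\![A]\!]+Y^R$ which raises $\mathcal N$. By Lemma 4.4,

$$
\|\Gamma P\|\prec1,\qquad \bigl\|G-P\Gamma^*(H_0-Nm)^{-1}\Gamma P\bigr\|\prec R^{-1/2}.
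\tag{5.5}
$$

The truncated kernel has $\ell^1$ norm $\lesssim R$. Hence
$$\Gamma=[\![\Gamma_0]\!]+\Gamma_\nu\qquad\text{with }\Gamma_0,\Gamma_\nu\in R\,\mathcal A .$$
The term $\Gamma_\nu$ comes from the field of the nuclei. The term $\Gamma_0$ is independent of $\nu$, and each of its monomials contains an annihilator.

Put $\Xi=[\![\mathcal I\Gamma_0]\!]+\mathcal I\Gamma_\nu$. If $u$ has $k$ annihilators and $\Phi=P\Phi$, then $u^-\Phi$ has $N-k$ particles. So (4.1) gives
$$
(H_0-Nm)\,\tilde u^+u^-\Phi=u\Phi+\tilde u^+Tu^-\Phi .
$$
In the last term, $T$ acts on the electrons that were not annihilated. Their kinetic energy commutes with the total kinetic energy and is bounded by it. Therefore $\|Tu^-\Phi\|\lesssim\|T\Phi\|$, and for $k\ge1$ even
$$\sum_z\|T\tau_z(u^-)\Phi\|^2\lesssim\|T\Phi\|^2 .$$
We sum over the monomials, using (4.6) for the creators in the extensive part. With (2.1), the result is

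$$
\|(H_0-Nm)^{-1}\Gamma\Phi-\Xi\Phi\|\prec R\,\|T\Phi\|\prec R\,\|\mathsf t^{1/2}\Phi\| .
\tag{5.6}
$$

The operator $\Gamma^*$ lowers $\mathcal N$ and preserves $Q$, so $\Gamma^*P=0$. Hence $P\Gamma^*\Xi P=P[\Gamma^*,\Xi]P$. By Lemma 4.2,
$$
[\Gamma^*,\Xi]=[\![B_0]\!]+B_\nu,\qquad B_0,B_\nu\in R^2\mathcal A,
$$
where $[\![B_0]\!]$ is the commutator of the two extensive parts and does not depend on $\nu$. Both of these parts annihilate $|0\rangle$, so $B_0$ has no constant term. Let $g_\nu$ be the real part of the constant term of $B_\nu$.

We now apply Lemma 5.4 and the bound $\|\sigma_{B_0}(p)-\sigma_{B_0}(0)\|\prec R^2|p|$. Let $\sigma$ be the hermitian part of $\sigma_{B_0}(0)$. Combining this with (5.5) and (5.6), and using that $\mathsf t$ is bounded, we find

$$
|\langle\Phi,(G-g_\nu-d\Gamma(\sigma))\Phi\rangle|\prec R^{-1/2}\|\Phi\|^2+R^2\|\Phi\|\,\|\mathsf t^{1/2}\Phi\|\lesssim c^{2-1/5}\langle\Phi,\mathsf t\Phi\rangle .
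\tag{5.7}
$$

In the last step we used $\|\Phi\|\le c\|\mathsf t^{1/2}\Phi\|$.

It remains to replace $\sigma$ by a scalar. Take $N=1$ and $\nu=0$, so that $g_\nu=0$, and let $\Phi$ be constant in space. Then $\mathsf t\Phi=c^{-2}\Phi$. Since $G$ commutes with $\mathcal G$, its compression to these two states is a real scalar $\mu_2$. By (5.7), $\|\sigma-\mu_2\|\prec c^{-1/5}$. ∎

*Proof of Proposition 5.3.* Define

$$
\mathcal E_N=Nm+c^{-1}\bigl(\tfrac12\mathcal D(\nu,\nu)+N\mu_1\bigr)-c^{-2}(g_\nu+N\mu_2)=Nm+\mathcal O_\prec(1/c),
$$

$$
h=-\frac{\Delta}{2m}+\frac{V_N}{c}=\frac m{c^2}h_N,\qquad h_T=T+\frac{V_N}{c}.
$$

By (2.2) and (2.3), $\|V_N\Phi\|\lesssim\|\mathsf t^{1/2}\Phi\|$. Together with (2.1), this yields a constant $C_1$ such that, for $\kappa=C_1/c^2$,

$$
h+\kappa\gtrsim\mathsf t,\qquad h_T+\kappa\gtrsim\mathsf t .
\tag{5.8}
$$

Put $z=\mathcal E_N-\kappa$ and $\zeta=C_1/m$.

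*Elimination of pairs.* Lemma 4.4 gives $K\ge(m-\mathcal O_\prec(1/c))\,\mathcal N$. Hence $K^\perp=P^\perp KP^\perp$ satisfies $K^\perp-z\ge m$ on the range of $P^\perp$. Consider the Schur complement
$$
\mathsf S=P(K-z)P-c^{-2}PWP^\perp(K^\perp-z)^{-1}P^\perp WP .
$$
The operator $WP$ maps into states with bounded $\mathcal N$. By the resolvent identity and Lemma 4.4, the second term equals $-c^{-2}G+\mathcal O_\prec(c^{-3})$. Then (5.4) and Lemma 5.5 give
$$
\mathsf S=h_T+\kappa+\mathcal O_\prec(c^{-1/5})\,\mathsf t .
$$
By (5.8), $\mathsf S\gtrsim\mathsf t\ge c^{-2}$ and $\|\mathsf S^{-1}-(h_T+\kappa)^{-1}\|\prec c^{2-1/5}$. In particular $K-z>0$. Its inverse is
$$
(K-z)^{-1}=(P-\Theta)\,\mathsf S^{-1}(P-\Theta)^*+(K^\perp-z)^{-1}P^\perp ,
$$
where $\Theta=c^{-1}(K^\perp-z)^{-1}P^\perp WP$ has norm $\prec1/c$. Therefore

$$
\|(K-z)^{-1}-(h_T+\kappa)^{-1}P\|\prec c^{2-1/5}.
\tag{5.9}
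$$

By (4.2), the same estimate holds with $U^*HU-e$ in place of $K$.

*Kinetic energy.* From (2.1), (5.8) and the bound on $V_N$, we get $\|\Delta(h_T+\kappa)^{-1}\|\lesssim1$ and $\|\Delta(h+\kappa)^{-1}\|\lesssim1$. Since $|h_T-h|\prec\Delta^2$ as Fourier multipliers, the two resolvents differ by $\mathcal O_\prec(1)$. We may thus replace $h_T$ by $h$ in (5.9). Multiplying by $m/c^2$ gives (5.3), with $e+\mathcal E_N$ in place of $E_{\rm vac}+N\mu$.

*The constants.* For $N=0$ we have $h_0=0$. For $N=1$ and $\nu=0$, the lowest eigenvalue of $h_1$ is $0$. In these cases, comparing the largest eigenvalues of the two resolvents yields
$$
E_{\rm vac}=e+\mathcal E_0+\mathcal O_\prec(c^{-2-1/5}),\qquad
\mu=m+\frac{\mu_1}{c}-\frac{\mu_2}{c^2}+\mathcal O_\prec(c^{-2-1/5}).
$$
Hence $e+\mathcal E_N=E_{\rm vac}+N\mu+\mathcal O_\prec(c^{-2-1/5})$. This shift changes the resolvent in (5.3) by $\mathcal O_\prec(c^{-1/5})$. ∎

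### 5.2. Approximate quantum dynamics

*Proof of Theorem 5.1.* The difference $(\mathsf H_N-i)^{-1}-(h_N-i)^{-1}P$ equals the difference in (5.3), multiplied on the left by $1+(\zeta+i)(\mathsf H_N-i)^{-1}$ and on the right by $1+(\zeta+i)(h_N-i)^{-1}P$. Its norm therefore tends to zero. By Lemma A.1 (i),
$$
d_c:=(\mathsf H_N-i)^{-1}J^*-J^*(H_N-i)^{-1}\longrightarrow0\quad\text{strongly}.
$$
For $t\ge0$, Duhamel's formula gives
$$
\bigl\|(\mathsf H_N-i)^{-1}\bigl(e^{-it\mathsf H_N}J^*-J^*e^{-itH_N}\bigr)(H_N-i)^{-1}\varphi\bigr\|\le\int_0^t\|d_c\,e^{-isH_N}\varphi\|\,ds,
$$
and similarly for $t\le0$. The right side tends to zero. Moving the left resolvent through $J^*$ produces two more terms containing $d_c$. This proves (5.1) for vectors in the range of $(H_N-i)^{-2}$, and by density for all vectors.

For $N=0$, (5.3) says that $(\mathsf H_0+\zeta)^{-1}$ is close to $\zeta^{-1}|0\rangle\langle0|$. Hence $\Omega$ is unique, and $\|\Omega-U|0\rangle\|\prec c^{-1/5}$ for a suitable choice of phase. With (4.3), it follows that
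$$\|\Phi_f-UJ^*(f_1\wedge\dots\wedge f_N)\|\to0 .$$
Since $JJ^*\to1$ strongly, (5.1) implies (5.2). ∎

### 5.3. Spectral results

*Proof of Theorem 5.2.* By Lemma A.1 (ii), $\lambda_k(h_N)\to\lambda_k(H_N)$. In particular, this sequence is bounded. The $k$th largest eigenvalues of the two operators in (5.3) differ by $\mathcal O_\prec(c^{-1/5})$, and $\zeta\prec1$. Hence

$$
\frac{c^2}{m}\bigl(E_{N,k}-E_{\rm vac}-N\mu\bigr)=\lambda_k(h_N)+\mathcal O_\prec(c^{-1/5}),
$$

which proves (1.2). ∎

## 6. Discussion and related literature

### 6.1. Approximation of dynamics

Fürst and Lein [FL13] obtain effective one-particle dynamics from an almost invariant subspace and an intertwining unitary. Theorem 5.1 has the same form. Here, however, the electrons interact with each other and with the sea, the nuclei are point charges, and the rest energy must be renormalized. On the other hand, [FL13] includes magnetic fields and all higher-order corrections, whereas we identify only the leading effective hamiltonian.

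First-quantized many-electron Dirac operators pose difficulties already at the level of selfadjointness [De12, DO19]. In practice they are projected onto positive energies [Su80, JFM22] or expanded formally in $1/c$ [ZYT26]. Neither step is needed for (1.1).

The closest field-theoretic precedent we know is Dimock's non-relativistic limit for two particles in the $P(\phi)_2$ model [Di77]. That model is free of cutoffs, but it lives in one space dimension and its forces have short range.

### 6.2. Block diagonalization methods

Removing pure creation terms by a unitary is the clothing method of Greenberg and Schweber [GS58]. Local versions for lattice systems appear in [DFFR96]. The idea that terms which annihilate the vacuum are bounded relative to the free hamiltonian underlies the results on quasi-particles and gap stability in [Ya04, DS19, Ha19]. These works treat short-range perturbations.

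That a charge added to an insulator obeys an effective Schrödinger equation with a screened Coulomb force was argued by Kohn [Ko57]. The ingredients added here are the class $\mathcal A$, which keeps the form (4.4) of the charge at every order, the use of the field energy in Lemma 4.4, and the additivity of polarization energies in Lemma 5.5.

### 6.3. Spectral results

The mean-field theory of no-photon quantum electrodynamics goes back to Chaix and Iracane [CI89]. Hainzl, Lewin and Solovej [HLS07] derived it from the counterpart of (1.1) with a sharp momentum cutoff. Hainzl, Lewin and Séré [HLS09] showed that its ground states converge to Hartree–Fock ground states. Their result holds in infinite volume, but only for quasi-free states, so it does not capture electron correlation. The Dirac–Fock model also has a Hartree–Fock limit [ES01].

Ground states of quantum electrodynamics with photons, and with spatial and momentum cutoffs, were constructed at small coupling in [BDG04]. That work does not consider the non-relativistic limit.

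Three questions remain open. We do not include transverse photons. We do not take the infinite-volume limit at fixed $c$, since the order of the dressing depends on $\gamma$. Finally, the momentum cutoff may grow only like a small power of $c$ relative to the mass.

## Appendix A. Continuum limit of the lattice Schrödinger operator

The following lemma is of a standard type; compare [NT21]. We include the proof because of the Coulomb singularities and the growing box.

**Lemma A.1.** *Suppose $\eta\to0$ and $\eta L\to\infty$. Then*

(i) *$(h_N-i)^{-1}J^*-J^*(H_N-i)^{-1}\to0$ strongly;*

(ii) *$\lambda_k(h_N)\to\lambda_k(H_N)$ for every $k$.*

*Proof.* By (2.2), the rescaled kernel $\eta^{-1}w$ converges to $1/|\xi|$ locally uniformly away from the origin, and it is dominated by $C/|\xi|$ on bounded sets. Dominated convergence gives

$$
\|h_NJ^*\varphi-J^*H_N\varphi\|\to0\qquad\text{for antisymmetric }\varphi\in C_c^\infty .
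\tag{A.1}
$$

These functions form a core for $H_N$. This proves (i) and the upper bound $\limsup\lambda_k(h_N)\le\lambda_k(H_N)$.

We prove the lower bound by induction on $N$, the case $N=0$ being trivial for the only value $\lambda_1=0$. Put $\Sigma=\lambda_1(H_{N-1})$. By the HVZ theorem [RS78], $\lambda_k(H_N)\le\Sigma$ for all $k$, and $\lambda_1(H_{N'})\ge\Sigma$ for $N'<N$.

Take orthonormal eigenvectors $\Phi_1,\dots,\Phi_k$ for the lowest eigenvalues of $h_N$. By (2.3), these eigenvalues and the kinetic energies of the $\Phi_l$ are bounded. Along a subsequence, the eigenvalues converge to $e_1\le\dots\le e_k$. If $e_k\ge\Sigma$, there is nothing to prove. So assume $e_k<\Sigma$.

Choose $\chi_0^2+\chi_1^2=1$ with Lipschitz constants $\lesssim1/r$, where $\chi_0(\xi)=1$ for $|\xi|\le r$ and $\chi_0(\xi)=0$ for $|\xi|\ge2r$. For non-empty $I\subset\{1,\dots,N\}$, let
$$\chi_I=\prod_{j\in I}\chi_1(\eta y_j)\prod_{j\notin I}\chi_0(\eta y_j).$$
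The eigenvalue equation and the localization formula give
$$\langle\chi_I\Phi_l,(h_N-\lambda_l(h_N))\chi_I\Phi_l\rangle\lesssim r^{-2}.$$

On the support of $\chi_I$, the terms of $h_N$ involving electrons in $I$ are bounded below by $-C/r-C/(\eta L)$, by (2.2). The function $\chi_I\Phi_l$ is antisymmetric in the other electrons. By the induction hypothesis, their energy is at least $\Sigma-o(1)$. For large $r$ it follows that $\limsup\|\chi_I\Phi_l\|^2\le C/r^2$.

Thus the functions $J\Phi_l$ are tight. The bound on the kinetic energy and the Kolmogorov–Riesz criterion give a subsequence along which they converge in $L^2$. The limits are orthonormal. By (A.1), they are eigenvectors of $H_N$ with eigenvalues $e_1,\dots,e_k$. Hence $\lambda_k(H_N)\le e_k$. ∎
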